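\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rem}{\mathbin{\mathrm{rem}}}
\newcommand{\quo}{\mathbin{\mathrm{quo}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Puiseux expansions in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

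\begin{abstract}
A monic polynomial of degree $d$ over $\K[[X]]$, known modulo $X^n$, can be
split into Puiseux expansions with $\Ot(dn)$ field operations and some
univariate root finding. This is optimal up to logarithmic factors. The proof
replaces each slope of the Newton polygon by a nearby dyadic number, which
turns a Newton-Puiseux transformation into a short sequence of root-squaring
steps. For an absolutely irreducible germ whose discriminant has valuation
$\delta$, the cost of the singular part of the Puiseux series drops from
$\Ot(d\delta)$ to $\Ot(\delta)$. The opposite conversion is also quasi-linear,
in every characteristic. It follows that a plane curve parametrized by
polynomials of degree $d$ can be implicitized with $\Ot(d^2)$ operations over
any field.
\end{abstract}

\maketitle

\section{Introduction}

A germ of plane curve is described by an equation, and also by the Puiseux
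expansions of its branches. At a fixed precision these two descriptions have
the same size, yet the classical algorithms that pass from one to the other
lose a power of the degree. This text removes that loss: both conversions take
a quasi-linear number of field operations. From this we deduce the complexity
of the Puiseux series of an irreducible germ, and that of the implicit equation
of a polynomially parametrized curve.

\bigskip
Let $\K$ be a field. The \emph{cost} of an algorithm is the number of
arithmetic operations and zero tests in $\K$ that it performs, and $\Ot(N)$
stands for $O(N\log^{C}(2N))$ with an absolute constant $C$. All our algorithms
are deterministic.

A \emph{branch} is a pair $(x,y)\in\K[[t]]^2$ such that $e:=\ord(x)$ is finite
and positive. The map $X\mapsto x$ makes $\K[[t]]$ a free $\K[[X]]$-module of
rank $e$. We denote by
$$
\chi(x,y)\in\K[[X]][Y]
$$
the characteristic polynomial of the multiplication by $y$ on this module, and
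we call it the \emph{equation} of the branch. If $x=\gamma t^e$ and $e$ is
invertible in $\K$, then
$$
\chi(\gamma t^e,y)=\prod_{\zeta^e=1}\Big(Y-y\big(\zeta\,(X/\gamma)^{1/e}\big)\Big).
$$
Thus, to compute the Puiseux series of a polynomial is to write it as a product
of such equations. Our main result is the following effective form of the
Newton-Puiseux theorem.

\begin{theorem}\label{main}
Let $\K$ be algebraically closed, of characteristic $0$ or greater than $d$.
Given a monic polynomial $F\in\K[[X]][Y]$ of degree $d$ modulo $X^n$, one can
compute branches $(\gamma_it^{e_i},y_i)$, where $y_i$ is a polynomial of degree
less than $e_in$, such that
$$
F\equiv\prod_i\chi(\gamma_it^{e_i},y_i)\pmod{X^n}.
$$
The cost is $\Ot(dn)$, plus that of finding the roots of univariate polynomials
over $\K$ whose degrees add up to $O(d\log d)$.
\end{theorem}

The input has $dn$ coefficients and so do the $y_i$'s, hence the bound is
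optimal up to logarithmic factors. There is no separability assumption, and $n$
is arbitrary. The mechanism of the proof is already visible in a small case.

\begin{example}\label{ex}
Let $F=Y^5-2XY^3+X^2Y-X^2$, whose roots have valuation $2/5$. In the monomials
$U=Y^3/X$ and $V=Y^5/X^2$ we have
$$
X^{-2}F=V-1-2U+U^2V^{-1}.
$$
The Newton-Puiseux algorithm puts $X=T^5$ and $Y=T^2Z$, that is $U=TZ^3$ and
$V=Z^5$, and then extracts one out of five conjugate factors. Let us replace
the fraction $3/5$ by $1/2$, and put $U=TZ$ and $V=Z^2$ instead. This gives
$$
Z^2-1-2TZ+T^2=(Z-T-1)(Z-T+1),
$$
with only two conjugate factors. The first one is parametrized by
$(T,Z)=(t,1+t)$. Since $X=U^5V^{-3}$ and $Y=U^2V^{-1}$, we obtain the branch
$$
x=\frac{t^5}{1+t}\quad,\quad y=t^2 .
$$
Indeed $x=t(y^2-x)$, so $x^2=y(y^2-x)^2$, which says that $F(x,y)=0$.
\end{example}

In general, a ramification of order $a$ asks for one out of $a$ conjugate
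factors, and extracting it in one step multiplies the size of the data by $a$.
If $a$ is a power of~$2$, the number of factors can be halved repeatedly with
no growth in size. We reduce every ramification to this case. In the
coordinates $U,V$, the support of the equation is bounded by two parallel lines
of rational slope, and up to any given order a close enough dyadic slope bounds
the same lattice points. Changing the slope amounts to multiplying $x$ and $y$
by powers of a unit, which is cheap on the side of the parametrization, see
Proposition~\ref{key}.

The observation that root squaring (Graeffe iteration) can keep the size of a
truncated bivariate polynomial constant is due to Y.~Kinoshita and
B.~Li~\cite{KL24}. Building on work of A.~Bostan and R.~Mori~\cite{BM21}, they
used it to compose power series in quasi-linear time. We also use their
algorithm as a subroutine.

\bigskip
The complexity of Puiseux series has a long history. H.T.~Kung and J.F.~Traub
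showed how to extend an expansion by Newton iteration once its \emph{singular
part} is known, that is, enough terms to separate it from the other
roots~\cite{KT78}. D.~Duval gave a version of the Newton-Puiseux algorithm that
avoids unnecessary field extensions~\cite{Duv89}. Let $\delta$ be the $X$-adic
valuation of $\Res_Y(F,\partial_YF)$. After the improvements of A.~Poteaux and
M.~Rybowicz~\cite{PR15}, the best bound for the singular parts is, to our
knowledge, the expected cost $\Ot(d\delta)$ obtained by Poteaux and
M.~Weimann~\cite{PW21}.

Faster algorithms exist for related questions, and they gain their speed by
avoiding the series. Poteaux and Weimann test irreducibility at expected cost
$\Ot(\delta)$ by means of approximate roots~\cite{PW22}. They show that the
Newton-Puiseux transformation can produce an intermediate polynomial of size
$\Omega(d\delta)$, and they point out that they do not know how to compute the
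minimal polynomials of the truncated Puiseux series within their
bound~\cite[Example~1 and \S4]{PW22}. J.~van der Hoeven and G.~Lecerf decompose
a germ into irreducible components in nearly linear time, representing these
components in contact coordinates rather than by their series~\cite{HL25}.

\bigskip
Theorem~\ref{main} gives the series themselves. For a separable $F$, let
$\lambda(F)$ be the largest valuation of $\partial_YF$ at a root of $F$. These
$d$ valuations add up to $\delta$, and so $\delta/d\le\lambda(F)\le\delta$.

\begin{corollary}[Separable Polynomials]\label{separable}
In the setting of Theorem~\ref{main}, suppose that $F$ is separable and that
$n>2\lambda(F)$. Then the computed series agree with the Puiseux series of $F$
in all terms $X^\varepsilon$ with $\varepsilon<n-\lambda(F)$. In particular,
they contain the singular parts.
\end{corollary}

For an irreducible germ we have $\lambda(F)=\delta/d$. The factor $d$ in the
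bound of~\cite{PW21} then disappears, and so does the root finding.

\begin{corollary}[Irreducible Polynomials]\label{irreducible}
Let $\K$ be any field of characteristic $0$ or greater than $d\ge2$. Let
$F\in\K[[X]][Y]$ be monic of degree $d$ and irreducible in
$\overline\K[[X]][Y]$. Then $F=\chi(\gamma t^d,y)$ with $\gamma\in\K^\times$
and $y\in\K[[t]]$, and one can compute such a $\gamma$ and the first $N$
coefficients of $y$ at cost
$$
\Ot(\delta+N),
$$
without knowing $\delta$ in advance. In particular, the singular part costs
$\Ot(\delta)$.
\end{corollary}

The method can be run backwards, and in that direction it needs no hypothesis
on the field. Wild ramification is allowed.

\begin{theorem}\label{equation}
Let $\K$ be any field and $(x,y)$ a branch with $\ord(x)=e$. Then $\chi(x,y)$
can be computed modulo $X^n$ at cost $\Ot(en)$.
\end{theorem}

This has a global consequence. Let $f,g\in\K(t)$ be non-constant, of degrees
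$d$ and $h$ as maps $\PP^1\to\PP^1$. Let $E\in\K[X,Y]$ be the irreducible
relation between $f$ and $g$ raised to the power $[\K(t):\K(f,g)]$. It is
defined up to a scalar, and has degree $h$ in $X$ and $d$ in $Y$.

\begin{theorem}\label{implicit}
Let $\K$ be any field. If the poles of $f$ lie in $\PP^1(\K)$ and are given,
then $E$ can be computed at cost $\Ot(dh)$. This applies to every curve
parametrized by polynomials or by Laurent polynomials.
\end{theorem}

For $d=h$, computing $E$ as a resultant by evaluation and interpolation costs
$\Ot(d^3)$. One can instead compute a characteristic polynomial for each value
of $X$. With the methods of~\cite{NSSV24} this leads to an exponent of about
$2.43$ for generic inputs, see also~\cite{NSSV26}. Over finite fields, the
non-algebraic methods of~\cite{KU11} lead to an exponent $2+o(1)$.

In sparse implicitization one first predicts the Newton polygon of $E$, and
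then finds the coefficients by linear algebra~\cite{EK05}. For
parametrizations in factored form, the second step can be done at a
polylogarithmic cost per coefficient.

\begin{corollary}[Factored Parametrizations]\label{sparse}
Suppose that $f$ and $g$ are given as products of a constant and of integer
powers of linear polynomials over $\K$. If the Newton polygon of $E$ has
positive area and contains $L$ lattice points, then $E$ can be computed at cost
$L\log^{O(1)}(2dh)$.
\end{corollary}

These results have three limits. First, for reducible germs we work over an
algebraically closed field, so the cost of residual extensions is not
addressed. Second, when a few roots account for most of the discriminant,
$\lambda(F)$ is comparable to $\delta$ and Corollary~\ref{separable} only
matches the bound $\Ot(d\delta)$. Third, Theorem~\ref{implicit} does not cover
parametrizations whose poles are not available.

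\bigskip
Section~\ref{proof} contains the change of slope and the proof of
Theorem~\ref{main}. Corollaries~\ref{separable} and~\ref{irreducible} are
deduced in Section~\ref{cases}. Section~\ref{converse} treats the opposite
conversion, and proves Theorems~\ref{equation} and~\ref{implicit} and
Corollary~\ref{sparse}.

\section{Proof of Theorem \ref{main}}\label{proof}

We write $\val$ for the $X$-adic valuation on an algebraic closure of
$\K((X))$. Roots are counted with multiplicity. \emph{Truncating} modulo $X^n$
means deleting the terms of degree $\ge n$ in $X$ and regarding the result as
exact. We set $A_k:=\K[T]/(T^k)$. Our algorithms also compute with exponents.
These are integers of logarithmic size, and the number of such computations
obeys the same bounds as the cost.

We use the following facts freely~\cite{GG13}. Products, divisions by a monic
polynomial and shifts $Z\mapsto Z+s$ in degree $d$ over $A_k$ cost $\Ot(dk)$.
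Over $\K$, extended gcd's, Pad\'e approximants and simultaneous remainders are
quasi-linear, and so is the square-free decomposition when the characteristic
is $0$ or exceeds the degree. For a series with constant term $1$, the powers
with exponent $\pm m$ modulo $t^N$ cost $\Ot(N)\log(2m)$, and so does the
$m$-th root if $m$ is invertible in $\K$. Finally, the composition of two
polynomials of degree less than $N$ modulo $t^N$ costs $\Ot(N)$
by~\cite[Thm.~1]{KL24}, and hence so does the reversion of a
series~\cite{BK78}.

Modulo $X^n$, the equation of a branch $(x,y)$ is the characteristic polynomial
of $y$ on the free $\K[X]/(X^n)$-module $\K[[t]]/(t^{en})$. Hence it only
depends on $x/t^e$ and $y$ modulo $t^{en}$. We say that this data gives the
branch \emph{to precision $n$}.

\medskip
Let $a\ge1$ and $c$ be integers. A polynomial is \emph{$(a,c)$-homogeneous} if
the class of $j-cw$ modulo $a$ is the same for all of its monomials $T^wZ^j$.
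Such an element of $A_k[Z]$ of degree at most $aD$ has at most $k(D+1)$
possible monomials, and we store only their coefficients. The first lemma says
that arithmetic is quasi-linear in this smaller size.

\begin{lemma}\label{arith}
For $(a,c)$-homogeneous polynomials in $A_k[Z]$ of degree at most $aD$, the
following tasks cost $kD\log^{O(1)}(2akD)$ and have homogeneous results:
\begin{enumerate}
\item multiplication;
\item division with remainder by a monic polynomial;
\item given $P$ and a factorization $P(0,Z)=H_0C_0$ into coprime polynomials,
with $H_0$ monic and homogeneous and $0\ne C_0\in\K[Z^a]$, finding the unique
monic divisor $H$ of $P$ such that $H(0,Z)=H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $0\le c<a$. Consider the lattice
$\Lambda:=\{(w,j)\in\Z^2: j\equiv cw \bmod a\}$ with the Euclidean norm
$$
\|(w,j)\|^2=(w/k)^2+(j/aD)^2 .
$$
Its covolume is $\Delta=1/(kD)$, and it contains the independent vectors
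$(0,a)$ and $(1,c)$, of norm at most $\sqrt2$. Hence a Gauss-reduced basis
satisfies $\|\omega_1\|,\|\omega_2\|\le\sqrt2$ and
$$
\Delta\le\|\omega_1\|\,\|\omega_2\|\le 2\Delta/\sqrt3 .
$$
After division by one of its monomials, each factor is supported on vectors
$i_1\omega_1+i_2\omega_2\in\Lambda$ of norm at most $\sqrt2$. By Cramer's rule,
$|i_1|\le2/\|\omega_1\|$ and $|i_2|\le2/\|\omega_2\|$. This rectangle has
$O(kD)$ lattice points, and we multiply by Kronecker substitution in the
coordinates $i_1,i_2$.

(2) The usual algorithm reverses the polynomials, which makes them
$(a,-c)$-homogeneous, and inverts the reversed divisor as a series in $Z$ by
Newton iteration. It performs $O(\log(2aD))$ products of homogeneous
polynomials of degree $O(aD)$.

(3) Existence and uniqueness are Hensel's lemma. Write $C_0=C_1(Z^a)$ and
$H_0=Z^iH_1(Z^a)$ with $0\le i<a$. Invert $C_1(V)$ modulo $H_1(V)$ if $i=0$,
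and modulo $VH_1(V)$ otherwise. This gives an inverse $B\in\K[Z^a]$ of $C_0$
modulo $H_0$. Starting from $H=H_0$, repeat
$$
H\leftarrow H+(BP\rem H)\quad,\quad C\leftarrow P\quo H\quad,\quad
B\leftarrow B(2-BC)\rem H .
$$
Suppose that $P\equiv CH$ modulo $T^l$ and $BC\equiv1$ modulo $(H,T^l)$ before
a step. The correction $\eta:=BP\rem H$ is divisible by $T^l$, and
$C\eta\equiv P-CH+\theta H$ modulo $T^{2l}$ for some $\theta$ divisible by
$T^l$. Hence $P\equiv(C-\theta)(H+\eta)$ modulo $T^{2l}$. The new $H$ and $C$
agree with the old ones modulo $T^l$, so the update of $B$ doubles its
precision too. Thus $O(\log(2k))$ steps suffice. Throughout, $B$ and $C$ are
homogeneous of class $0$, and $H$ has the class of $P$.
\end{proof}

An \emph{$(a,c)$-form of order $D$} is a monic polynomial $P$ of degree $aD$ in
$Z$, with coefficients in $\K[[T]]$ or in $A_k$, such that
$P(0,Z)=(Z^a-1)^D$ and $j\equiv cw \bmod a$ for all of its monomials $T^wZ^j$.
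It can be written uniquely as $P=\widehat P(TZ^c,Z^a)$ with
\begin{equation}\label{hat}
\widehat P(U,V)=(V-1)^D+\sum_{w\ge1}U^w\,V^{-\lfloor cw/a\rfloor}P_w(V)
\quad,\quad P_w\in\K[V],\ \deg(P_w)<D .
\end{equation}
Indeed, for $w\ge1$ the monomial $U^wV^i$ is allowed exactly when
$0\le cw+ai<aD$. Every series~\eqref{hat} comes from a form, and the map
$P\mapsto\widehat P$ is multiplicative.

We say that two pairs $(a,p)$ and $(m,c)$ \emph{agree to order $k$} if
$$
\lfloor pw/a\rfloor=\lfloor cw/m\rfloor\quad\text{for }0\le w<k .
$$
In that case~\eqref{hat} identifies the $(a,p)$-forms modulo $T^k$ with the
$(m,c)$-forms modulo $T^k$. This identification only relabels coefficients.

Set $\ell:=2$ if $\Char(\K)\ne2$ and $\ell:=3$ otherwise. Given $a$, $p$ and
$k$, we will take
\begin{equation}\label{choice}
m:=\text{the least power of $\ell$ such that }m\ge ak\quad,\quad
c:=\lceil mp/a\rceil .
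\end{equation}
Then $0\le cw/m-pw/a<1/a$ for $0\le w<k$, so the two pairs agree to order $k$.

For $m$ a power of $\ell$ and a $(1,0)$-form $G$ of order $D$, set
$$
\Gamma_m(G):=\prod_{\zeta^m=1}\zeta^{-D}\,G(\zeta^{-c}T,\zeta Z).
$$
This polynomial is monic and invariant under
$(T,Z)\mapsto(\zeta^{-c}T,\zeta Z)$, and it reduces to $(Z^m-1)^D$ modulo $T$.
So it is an $(m,c)$-form of order $D$. The map $\Gamma_m$ is multiplicative.

\begin{lemma}\label{graeffe}
Modulo $T^k$, the map $\Gamma_m$ is a bijection from the $(1,0)$-forms to the
$(m,c)$-forms of order $D$. Both $\Gamma_m$ and its inverse cost
$kD\log^{O(1)}(2mkD)$.
\end{lemma}

\begin{proof}
Let $a<m$ be a power of $\ell$ and $P$ an $(a,c)$-form of order $D$. For
$\eta^\ell=1$, let $P^\eta$ be obtained by multiplying the coefficient of
$T^wZ^j$ by $\eta^{(j-cw)/a-D}$. If $\zeta^a=\eta$, then
$P^\eta=\zeta^{-aD}P(\zeta^{-c}T,\zeta Z)$. Hence $\Gamma_m$ is the composition
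of the $\log_\ell m$ maps
$$
P\mapsto\prod_{\eta^\ell=1}P^\eta
$$
from $(a,c)$-forms to $(\ell a,c)$-forms. Each of them is computed by
Lemma~\ref{arith}(1). For $\ell=3$ we adjoin a cube root of unity, which costs
a constant factor.

Conversely, let $Q$ be an $(\ell a,c)$-form. Since $\ell$ is invertible in
$\K$, Lemma~\ref{arith}(3) gives a unique monic divisor $P$ of $Q$ that reduces
to $(Z^a-1)^D$. It is an $(a,c)$-form. By the invariance of $Q$, each $P^\eta$
divides $Q$. These divisors are pairwise coprime modulo $T$, so their product
divides $Q$, and it equals $Q$ by comparing degrees. Thus each of the maps is
bijective, and Lemma~\ref{arith}(3) inverts it.
\end{proof}

Now let $a\ge1$ and $b\ge0$ be coprime integers. We always denote by $p,q$ the
integers such that
$$
aq+bp=1\quad,\quad0\le p<a .
$$
For $\kappa\in\K^\times$, a monic $F\in\K[[X]][Y]$ is \emph{pure of type
$(a,b,\kappa)$ and order $D$} if it has degree $aD$ and all of its roots
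satisfy $\val(y^aX^{-b}-\kappa)>0$. As in~\cite{Duv89}, the scaling
\begin{equation}\label{scaling}
F\mapsto\kappa^{-qaD}F(\kappa^{-p}X,\kappa^qY)
\end{equation}
reduces to $\kappa=1$ without extracting roots. It transforms $\chi(x,y)$ into
$\chi(\kappa^px,\kappa^{-q}y)$.

For $F$ pure of type $(a,b,1)$ and order $D$, set
$$
F^\sharp(T,Z):=T^{-abD}F(T^a,T^bZ).
$$
This is an $(a,p)$-form of order $D$. Indeed, the monomial $X^iY^j$ becomes
$T^wZ^j$ with $w=ai+bj-abD$, so that $j\equiv pw\bmod a$. The roots of
$F^\sharp$ are units whose $a$-th powers reduce to $1$. Hence its coefficients
lie in $\K[[T]]$, and $F^\sharp(0,Z)$, which is a polynomial in $Z^a$, equals
$(Z^a-1)^D$. Since $w\le ai$,
\begin{equation}\label{precision}
F^\sharp\bmod T^{an}\quad\text{determines}\quad F\bmod X^n .
\end{equation}
We also note that
\begin{equation}\label{monomial}
\widehat{F^\sharp}(U,V)=X^{-bD}F(X,Y)\quad\text{for}\quad
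X=U^aV^{-p},\quad Y=U^bV^{q}.
\end{equation}

The following result is the change of slope announced in the introduction. It
relates an equation of degree $aD$ to one of degree $D$, and it uses no $a$-th
root of unity.

\begin{proposition}\label{key}
Let $m$ be a power of $\ell$, and suppose that $(a,p)$ and $(m,c)$ agree to
order $k$. Let $(\tau,z)$ be a branch with $\ord(\tau)=D$ and $z(0)=1$, and set
\begin{equation}\label{transform}
u:=\tau z^c\quad,\quad v:=z^m\quad,\quad x:=u^av^{-p}\quad,\quad y:=u^bv^q .
\end{equation}
Then $F:=\chi(x,y)$ is pure of type $(a,b,1)$ and order $D$, the polynomial
$G:=\chi(\tau,z)$ is a $(1,0)$-form of order $D$ in the variables $T,Z$, and
$$
\widehat{F^\sharp}\equiv\widehat{\Gamma_m(G)}\pmod{U^k}.
$$
\end{proposition}

\begin{proof}
We have $\ord(x)=aD$ and $y^ax^{-b}=v\equiv1\bmod t$. All the roots of $F$ are
conjugate to $y$, so $F$ is pure as stated. Also $G(0,Z)=(Z-1)^D$, because
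$z-1$ is nilpotent in $\K[[t]]/(\tau)$.

Consider the factorial local ring $\cO:=\K[[U,V-1]]$, which contains
$\K[V^{\pm1}][[U]]$. It acts on $\K[[t]]$ through $(U,V)\mapsto(u,v)$. Let
$I\subset\cO$ be the Fitting ideal of this module. If $M$ is the matrix of $v$
in a basis over $\K[[u]]$, then $V\cdot\mathrm{Id}-M$ is a presentation matrix.
Hence $I$ is generated by $\chi(u,v)$, written in the variables $U,V$. We claim
that both sides of the congruence generate $I$.

Since $m$ is invertible in $\K$, the substitution $U=TZ^c$, $V=Z^m$ is an
isomorphism from $\cO$ to $\K[[T,Z-1]]$. It carries the action through $(u,v)$
to the action through $(\tau,z)$, and so it carries $I$ to the ideal $(G)$. The
factors of $\Gamma_m(G)$ with $\zeta\ne1$ do not vanish at $(T,Z)=(0,1)$. So
$\Gamma_m(G)$ is $G$ times a unit, and $\widehat{\Gamma_m(G)}$ generates~$I$.

For the other side, let $P_0$ be the minimal polynomial of $v$ over $\K((u))$
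and $F_0$ that of $y$ over $\K((x))$. Then $\chi(u,v)=P_0^{\,\mu}$ and
$F=F_0^{\,\nu}$, where
$$
\mu=[\K((t)):\K((u))(v)]\quad,\quad\nu=[\K((t)):\K((x))(y)] .
$$
As $P_0$ is a Weierstrass polynomial in $V-1$, the map $\cO\to\K[[t]]$ has
kernel $(P_0)$ and image $\K[[u]][v]$. This image contains $\K[[x]]$ and $y$,
hence $\mu\le\nu$. Moreover $F_0(U^aV^{-p},U^bV^q)$ lies in the kernel and $U$
does not. By~\eqref{monomial}, it follows that $\chi(u,v)$ divides
$\widehat{F^\sharp}$ in $\cO$. Both reduce to $(V-1)^D$ modulo $U$, so the
quotient is a unit. This proves the claim.

Suppose now that the congruence fails, and let $U^wS(V)$ with $1\le w<k$ be the
first non-zero term of the difference. This difference lies in $I$, whose
generator reduces to $(V-1)^D$ modulo $U$. Hence $S$ vanishes to order $D$ at
$V=1$. But the two pairs agree to order $k$, so~\eqref{hat} shows that $S$ is a
power of $V$ times a polynomial of degree less than $D$. This is a
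contradiction.
\end{proof}

In Example~\ref{ex} we used $(a,p)=(5,3)$ and $(m,c)=(2,1)$, which agree to
order $5$.

\medskip
It remains to organize the recursion. For the rest of this section $\K$ is as
in Theorem~\ref{main}, and all polynomials in $Y$ have degree at most $d$. The
next lemma is the classical factorization along the Newton polygon, see for
instance~\cite{CRV16}. We include its proof because we need this particular
cost.

\begin{lemma}\label{split}
Let $H\in\K[X,Y]$ be monic of degree $d$ in $Y$, and of degree less than $n$ in
$X$. One can compute a factorization
$$
H\equiv Y^j\prod_iH_i\pmod{X^n}
$$
in which the $H_i$'s are pure of distinct types. If $H_i$ has type
$(a,b,\kappa)$ and order $D$, then $bD<n$, and $H$ has exactly $aD$ roots such
that $\val(y^aX^{-b}-\kappa)>0$. The cost is $\Ot(dn)$, plus that of finding
the roots of polynomials of total degree at most~$d$.
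\end{lemma}

\begin{proof}
After removing a power of $Y$ we have $H(X,0)\ne0$. The valuations of the roots
then add up to $\val(H(X,0))<n$, which gives $bD<n$. For the edge of the Newton
polygon that corresponds to the valuation $b/a$, write $H(T^a,T^bZ)=T^wP(T,Z)$
with $P(0,Z)\ne0$. Then $P$ is $(a,p)$-homogeneous and, up to a scalar,
$$
P(0,Z)=Z^{i}\prod_\kappa(Z^a-\kappa)^{D_\kappa},
$$
where $i$ is the number of roots of valuation greater than $b/a$. We obtain all
the types and orders by finding the roots of the \emph{edge polynomials}
$\prod_\kappa(V-\kappa)^{D_\kappa}$.

List the types by non-increasing $b/a$. If there are several, cut the list in
half and let $(a,b,\kappa)$ be the last type of the first half. Let $H'$ be the
monic factor of $H$ whose roots have their type in the first half. Then
$T^{-b\deg(H')}H'(T^a,T^bZ)$ is the monic divisor of $P$ that lifts
$Z^i\prod(Z^a-\kappa')^{D_{\kappa'}}$, the product being over the types
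$(a,b,\kappa')$ in the first half. Lemma~\ref{arith}(3) computes it modulo
$T^{an}$ at cost $\Ot(an\lceil d/a\rceil)=\Ot(dn)$, because $a\le d$. As
in~\eqref{precision} this gives $H'$ modulo $X^n$, and a division gives $H/H'$
modulo $X^n$.

The Newton polygons of both factors have height less than $n$, so truncation
changes neither these polygons nor their edge polynomials. We continue with the
two truncated factors. There are $O(\log(2d))$ rounds, each of total cost
$\Ot(dn)$.
\end{proof}

A pure factor with $a\ge2$ has order at most $d/2$, but one with $a=1$ can have
order close to $d$. We prevent this by a preliminary shift of $Y$, found from a
high derivative. This extends the Tschirnhaus shift used in~\cite{PR15,PW21}; a
shift with the same purpose appears in~\cite{HL25}.

A \emph{prefix of length $l\ge1$} of a root $y$ is a polynomial $\pi\in\K[X]$
of degree less than $l$ such that $\val(y-\pi)>l-1$. A root has at most one
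prefix of each length, and the truncations of a prefix are prefixes. For a
monic $F$ of degree at least $2r+1$, we denote by $\partial_rF$ its derivative
in $Y$ that has degree $2r+1$, made monic.

\begin{lemma}\label{prefix}
Let $F\in\K[[X]][Y]$ be monic.
\begin{enumerate}
\item The number of roots of $F$ with a given prefix of length $l$ only depends
on $F$ modulo $X^{(l-1)\deg(F)+1}$.
\item Suppose that $\deg(F)\ge2r+1$. A prefix shared by all but at most $r$
roots of $F$ is shared by at least $r+1$ roots of $\partial_rF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(X,\pi+X^{l-1}Z)=X^w\Phi(X,Z)$ with $\Phi(0,Z)\ne0$. The number $\mu$
of roots with prefix $\pi$ is the order of vanishing of $\Phi(0,Z)$ at $0$.
Since $F$ is monic we have $w\le(l-1)\deg(F)$, which proves (1). By the
hypothesis on the characteristic, for $j\le\mu$ the $j$-th derivative of
$\Phi(0,Z)$ vanishes to order exactly $\mu-j$. Taking $j=\deg(F)-2r-1$
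proves~(2).
\end{proof}

Let $F$ be monic of degree $2r+1$. A \emph{majority prefix} of $F$ is a prefix
shared by at least $r+1$ of its roots. Any two of them belong to a common root,
so the shorter is a truncation of the longer. A \emph{center of depth $R$} for
$F$ is a polynomial $s\in\K[X]$ of degree less than $R$ such that every
majority prefix of length $l\le R$ equals $s$ modulo $X^l$.

\begin{lemma}\label{center}
Let $F$ be monic of degree $2r+1$ and set $\nu:=(2r+1)(R-1)+1$. A center of
depth $R$ can be computed from $F$ modulo $X^\nu$ at cost $\Ot((r+1)\nu)$, with
no root finding.
\end{lemma}

\begin{proof}
If $r=0$ then $\nu=R$, and we return the truncated root of $F$. Let $r\ge1$.
Set $r_1:=\lfloor r/2\rfloor$ and compute recursively a center $s_1$ of depth
$R$ for $\partial_{r_1}F$.

The polynomial $s_1$ fails to be a center for $F$ exactly when there are an
integer $0\le\rho<R$ and $\kappa\in\K^\times$ such that $\mu\ge r+1$ roots of
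$F$ satisfy
$$
\val(y-s_1-\kappa X^\rho)>\rho .
$$
By Lemma~\ref{prefix}(1) we can test this on the truncation of $F(X,Y+s_1)$
modulo $X^\nu$. At most one edge of its Newton polygon accounts for $r+1$ roots
or more, and the square-free decomposition of its edge polynomial gives
$\kappa$ and $\mu$. If there is no such pair $(\rho,\kappa)$, we return $s_1$.

Otherwise, these $\mu$ roots share a prefix of length $\rho+1$ that is not a
truncation of $s_1$. By Lemma~\ref{prefix}(2), more than $r_1$ roots of $F$ do
not have this prefix. Hence $\mu\le2r-r_1$ and
$$
r_2:=\mu-r-1\le r-r_1-1\le r/2 .
$$
Let $G$ be the monic polynomial whose roots are the elements $(y-s_1)X^{-\rho}$
for these $\mu$ roots $y$. Write $F(X,s_1+X^\rho Z)=X^w\Phi$ with
$\Phi(0,Z)\neq0$, so that $w\le(2r+1)\rho$. Then $G$ is the divisor of $\Phi$
that lifts $(Z-\kappa)^\mu$, and Lemma~\ref{arith}(3) with $a=1$ computes it
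modulo $X^{\nu-w}$. Since $\nu-w\ge(2r+1)(R-\rho-1)+1$, this is enough to
compute recursively a center $s_2$ of depth $R-\rho$ for $\partial_{r_2}G$. We
return $s:=s_1+X^\rho s_2$.

To check this, let $\pi$ be a majority prefix of $F$ of length $l\le R$. If
$l\le\rho$, then $\pi\equiv s_1\equiv s$ modulo $X^l$. If $l>\rho$, the roots
with prefix $\pi$ are among the $\mu$ roots above. So the truncation of
$(\pi-s_1)X^{-\rho}$ modulo $X^{l-\rho}$ is a prefix of all but at most $r_2$
roots of $G$. By Lemma~\ref{prefix}(2) it is a truncation of $s_2$, and again
$\pi\equiv s$ modulo $X^l$.

Each call costs $\Ot((r+1)\nu)$ and makes at most two recursive calls, in which
$r$ is at least halved and $\nu$ does not increase. The bound follows.
\end{proof}

\begin{proposition}\label{balance}
Let $F$ be monic of degree $d\ge2$, given modulo $X^n$. At cost $\Ot(dn)$ one
can compute $s\in\K[X]$ of degree less than $n$ with the following property. If
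$H$ is the truncation of $F(X,Y+s)$ modulo $X^n$, then all the pure factors of
$H$ in Lemma~\ref{split} have order at most $2d/3$.
\end{proposition}

\begin{proof}
Set $r:=\lfloor(d-1)/3\rfloor$ and $R:=1+\lfloor(n-1)/(2r+1)\rfloor$. Let $s$
be a center of depth $R$ for $\partial_rF$. Lemma~\ref{center} computes it,
since $(2r+1)(R-1)+1\le n$.

Suppose that a factor of type $(a,b,\kappa)$ has order $D>2d/3$. Then $a=1$ and
$D\ge d-r\ge2r+1$. From $bD<n$ we get $(2r+1)b<n$, and so $b+1\le R$. The
prefix $\kappa X^b$, of length $b+1$, is shared by $D$ roots of $H$. By
Lemma~\ref{prefix}(2) it is a majority prefix of $\partial_rH$. By
Lemma~\ref{prefix}(1) it is then a majority prefix of $(\partial_rF)(X,Y+s)$,
which is congruent to $\partial_rH$ modulo $X^n$. Hence the truncation of
$s+\kappa X^b$ modulo $X^{b+1}$ is a majority prefix of $\partial_rF$. This
contradicts the choice of $s$.
\end{proof}

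\begin{proof}[Proof of Theorem~\ref{main}]
We first compute branches $(x_i,y_i)$ to precision $n$ such that
$F\equiv\prod_i\chi(x_i,y_i)$ modulo $X^n$, without asking that the $x_i$'s be
monomials. If $d=1$ then $F=Y-s(X)$, and we return $(t,s(t))$.

Let $d\ge2$. We compute $s$ and $H$ as in Proposition~\ref{balance} and split
$H$ by Lemma~\ref{split}. Since
\begin{equation}\label{shift}
\chi(x,y+s(x))(X,Y)=\chi(x,y)(X,Y-s(X)),
\end{equation}
it is enough to find branches for each factor of $H$, and then to add $s(x_i)$
to each $y_i$. These compositions cost $\sum_i\Ot(e_in)=\Ot(dn)$. The factor
$Y^j$ gives $j$ copies of the branch $(t,0)$.

Let $H'$ be a pure factor of type $(a,b,\kappa)$ and order $D$.
By~\eqref{scaling} we may assume $\kappa=1$. Set $k:=an$ and take $(m,c)$ as
in~\eqref{choice}. By Lemma~\ref{graeffe} we compute the $(1,0)$-form $G$
modulo $T^k$ such that
$$
\widehat{\Gamma_m(G)}\equiv\widehat{H'^\sharp}\pmod{U^k}.
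$$
It has degree $D<d$. A recursive call gives branches $(\tau_i,z_i)$ with
$G\equiv\prod_i\chi(\tau_i,z_i)$ modulo $T^k$, and $z_i(0)=1$ because
$G(0,Z)=(Z-1)^D$. Define $(x_i,y_i)$ by~\eqref{transform}. By multiplicativity
and Proposition~\ref{key},
$$
\widehat{H'^\sharp}\equiv\prod_i\widehat{\Gamma_m(\chi(\tau_i,z_i))}
\equiv\prod_i\widehat{\chi(x_i,y_i)^\sharp}\pmod{U^k}.
$$
By~\eqref{precision} we conclude that $H'\equiv\prod_i\chi(x_i,y_i)$ modulo
$X^n$.

We now bound the cost. The integers $m$, $c$ and all the exponents
in~\eqref{transform} are polynomially bounded in $dn$. For the factor $H'$ we
have $kD=n\deg(H')$. Hence computing $G$ costs $\Ot(n\deg(H'))$, and so does
computing the $(x_i,y_i)$'s to precision $n$. Thus a call with parameters
$(d,n)$ costs $\Ot(dn)$, apart from the root finding and from its recursive
calls. The parameters $(D,k)$ of these calls satisfy
$$
D\le 2d/3\quad,\quad\sum D\le d\quad,\quad\sum Dk\le dn .
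$$
So the recursion has depth $O(\log d)$. Each level costs $\Ot(dn)$, and finds
the roots of polynomials of total degree at most $d$.

Finally, let $\gamma_it^{e_i}$ be the first term of $x_i$. Since $e_i\le d$ is
invertible in $\K$, we can take
$t\,\big(x_i/(\gamma_it^{e_i})\big)^{1/e_i}$ as a new parameter. This does not
change the equation of the branch. It takes one root, one reversion and one
composition modulo $t^{e_in}$, for a total cost of $\Ot(dn)$.
\end{proof}

\section{The Separable and Irreducible Cases}\label{cases}

Theorem~\ref{main} gives the exact Puiseux series of a polynomial close to $F$.
In this section we compare them with those of $F$ itself, using the following
standard consequence of Hensel's lemma.

\begin{lemma}\label{perturb}
Let $F,\widetilde F\in\K[[X]][Y]$ be monic of the same degree and congruent
modulo $X^n$. Suppose that $F$ is separable and that $n>2\lambda$, where
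$\lambda:=\lambda(F)$. Then there is a bijection $y\mapsto\tilde y$ between
their roots such that
$$
\tilde y\in\K((X))(y)\quad,\quad\val(\tilde y-y)\ge n-\lambda\quad,\quad
\val(\tilde y-\tilde y')=\val(y-y')\le\lambda
$$
for all roots $y\ne y'$ of $F$. In particular, $\widetilde F$ is separable and
its discriminant has the same valuation as that of $F$. If $F$ is irreducible,
then so is $\widetilde F$.
\end{lemma}

\begin{proof}
For a root $y$ of $F$ we have $\val(\widetilde F(y))\ge n$ and
$\val(\partial_Y\widetilde F(y))=\val(\partial_YF(y))\le\lambda$. Hensel's
lemma in the complete field $\K((X))(y)$ gives a root $\tilde y$ of
$\widetilde F$ with $\val(\tilde y-y)\ge n-\lambda>\lambda$. All the roots of
$F$ are integral, so $\val(y-y')\le\val(\partial_YF(y))\le\lambda$. This gives
the last formula, and shows that the map is bijective. Moreover $\tilde y$ is
the only root of $\widetilde F$ with $\val(\tilde y-y)>\lambda$. So the
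bijection commutes with the Galois action, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{separable} and~\ref{irreducible}]
Corollary~\ref{separable} is Lemma~\ref{perturb} applied to
$\widetilde F:=\prod_i\chi(\gamma_it^{e_i},y_i)$. The terms of exponent at most
$\lambda(F)$ separate the roots, and $\lambda(F)<n-\lambda(F)$.

Now let $F$ be as in Corollary~\ref{irreducible}. Its roots are conjugate and
distinct, and they lie in $\overline\K[[X^{1/d}]]$ with the same constant term.
Hence $\lambda(F)=\delta/d$ and $\delta\ge d-1$.

We run the algorithm of Theorem~\ref{main} for $n=1,2,4,\dots$ We abandon a run
as soon as a call of degree at least $2$ meets a polynomial $H$ that is not
pure, since more than one branch would result. This test needs no root finding:
the only possible root of an edge polynomial $(V-\kappa)^D$ is read off its
second coefficient. So all computations stay in $\K$.

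A completed run gives one branch $(\gamma t^d,\tilde y)$ over $\K$. The
discriminant of its equation $\widetilde F$ has valuation
$$
\tilde\delta=\sum_{\zeta^d=1,\ \zeta\ne1}\ord\big(\tilde y(t)-\tilde y(\zeta t)\big),
$$
possibly infinite, which is read off the exponents of $\tilde y$ by successive
gcd's with $d$. We stop when $dn>2\tilde\delta$. At that point
Lemma~\ref{perturb}, with the roles of $F$ and $\widetilde F$ exchanged, shows
that $\delta=\tilde\delta$. It also shows that $F$ has a root $y\in\K[[t]]$,
where $X=\gamma t^d$, such that $y\equiv\tilde y$ modulo $t^{dn-\delta}$. Since
$F$ is irreducible, $F=\chi(\gamma t^d,y)$.

If $dn>2\delta$, then by Lemma~\ref{perturb} every monic polynomial of degree
$d$ congruent to $F$ modulo $X^n$ is irreducible over $\overline\K((X))$, with
the same $\delta$. So the run is completed and the stopping test succeeds. Thus
we stop with $dn=O(\delta)$, at total cost $\Ot(\delta)$. One more run with
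$n=\lceil(N+2\delta+1)/d\rceil$ gives the first $N$ coefficients.
\end{proof}

\section{The Equation of a Parametrized Curve}\label{converse}

In this section $\K$ is an arbitrary field. We go from a branch to its equation
by using Proposition~\ref{key} in the other direction. The shift that makes the
degree drop is now read off the parametrization, so no derivatives are needed.

\begin{lemma}\label{adic}
Let $(x,y)$ be a branch with $\ord(x)=e$, given to precision $n$. At cost
$\Ot(en)$ one can compute $s\in\K[X]$ of degree less than $n$ such that
$\ord(y-s(x))$ is at least $en$ or is not a multiple of $e$.
\end{lemma}

\begin{proof}
For $n=1$ take $s=y(0)$. For $n>1$ set $l:=\lceil n/2\rceil$. Compute
recursively the polynomial $s_0$ for the precision $l$, and then
$y_0:=y-s_0(x)$ modulo $t^{en}$. If $\ord(y_0)<el$, this order is not a
multiple of $e$ and we return $s_0$. Otherwise we compute recursively the
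polynomial $s_1$ for the branch $(x,y_0/x^l)$ and the precision $n-l$, and we
return $s_0+X^ls_1$. Each of the $O(\log(2n))$ levels of the recursion costs
$\Ot(en)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equation}]
Set $N:=en$. By Lemma~\ref{adic} and~\eqref{shift}, we may assume that
$\ord(y)$ is at least $N$ or is not a multiple of $e$. If $\ord(y)\ge N$, which
is always the case for $e=1$, then $\chi(x,y)\equiv Y^e$ modulo $X^n$.

Otherwise, truncate $x/t^e$ and $y$ modulo $t^N$. Write $e=aD$ and
$\ord(y)=bD$ with $a,b$ coprime, so that $a\ge2$. Let $\kappa$ be the constant
term of $y^ax^{-b}$. By~\eqref{scaling} we may assume $\kappa=1$. Set $k:=an$,
take $(m,c)$ as in~\eqref{choice}, and define
$$
u:=x^qy^p\quad,\quad v:=y^ax^{-b}\quad,\quad z:=v^{1/m}\quad,\quad
\tau:=uz^{-c},
$$
where the root is chosen with $z(0)=1$. Then $\ord(\tau)=D$ and the
relations~\eqref{transform} hold. Since $Dk=N$, the branch $(\tau,z)$ is
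computed to precision $k$ at cost $\Ot(N)$.

A recursive call gives $G=\chi(\tau,z)$ modulo $T^k$, and Lemma~\ref{graeffe}
gives $\Gamma_m(G)$ modulo $T^k$ at cost $\Ot(N)$. By Proposition~\ref{key}
and~\eqref{precision}, relabeling its coefficients gives $\chi(x,y)$ modulo
$X^n$. In the recursive call $N$ is unchanged and $e$ is at least halved, so
the total cost is $\Ot(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{implicit}]
Put $W:=1/X$ and
$$
E^*(W,Y):=W^hE(1/W,Y)=\sum_{j=0}^dE_j(W)\,Y^j .
$$
The $E_j$'s have degree at most $h$. They have no common factor, because $E$
has degree $h$ in $X$ and is a power of an irreducible polynomial involving
$Y$. Up to a factor in $\K(W)$, the polynomial $E^*$ is the characteristic
polynomial of $g$ in the extension $\K(t)/\K(f)$, where $W=1/f$.

For a pole $\alpha$ of $f$, let $e_\alpha$ be its multiplicity and $t_\alpha$
the local parameter $t-\alpha$, or $1/t$ if $\alpha=\infty$. We have
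$\sum_\alpha e_\alpha=d$ and
$$
\K(t)\otimes_{\K(f)}\K((W))=\prod_\alpha\K((t_\alpha)).
$$
Expanding in $t_\alpha$, set
$$
\Phi_\alpha:=\begin{cases}
\chi(1/f,g)(W,Y)&\text{if }g(\alpha)\ne\infty,\\[1mm]
Y^{e_\alpha}\,\chi(1/f,1/g)(W,1/Y)&\text{if }g(\alpha)=\infty .
\end{cases}
$$
In both cases $\Phi_\alpha$ lies in $\K[[W]][Y]$ and is non-zero modulo $W$. Up
to a factor in $\K((W))$, it is the characteristic polynomial of $g$ on
$\K((t_\alpha))$. Hence
$$
\prod_\alpha\Phi_\alpha=\sum_{j=0}^d\varphi_j(W)\,Y^j
$$
is proportional to $E^*$, and some coefficient $\varphi_{j_0}$ is a unit.

Set $n:=2h+1$. We need the numerators and denominators of $f$ and $g$ modulo
$t_\alpha^{e_\alpha(n+1)}$ for all $\alpha$. These moduli have total degree
$d(n+1)$, so simultaneous remainders and shifts give them at cost $\Ot(dh)$. By
Theorem~\ref{equation}, all the $\Phi_\alpha$'s modulo $W^n$ cost
$\sum_\alpha\Ot(e_\alpha n)=\Ot(dh)$. A balanced product tree multiplies them
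within the same bound.

Each quotient $\varphi_j/\varphi_{j_0}=E_j/E_{j_0}$ has numerator and
denominator of degree at most $h$. So it is recovered from its first $2h+1$
terms by Pad\'e approximation. Since the $E_j$'s have no common factor, the
least common multiple of the reduced denominators is $E_{j_0}$ up to a scalar.
This gives all the $E_j$'s, at cost $\Ot(h)$ each.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sparse}]
The Newton polygon $Q$ of $E$ is known before $E$ is. Up to a translation, it
is the convex polygon obtained by turning the vectors
$(\ord_\alpha(f),\ord_\alpha(g))$, for $\alpha\in\PP^1$, clockwise by a right
angle and placing them end to end in the order of their directions,
see~\cite{DFS07,ST08} or~\cite[Thm.~1.1]{DS10}. By~\cite{BL12} we can compute,
with integer operations only, a unimodular map that sends $Q$ into a rectangle
with $O(L)$ lattice points. Its entries are polynomially bounded in $dh$,
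because $Q$ has positive area.

The corresponding monomial change of coordinates replaces $(f,g)$ by a pair
$(f',g')$ of monomials in $f$ and $g$ that generates the same field. Its
equation $E'$ is obtained from $E$ by relabeling the monomials. The degrees
$d'$ and $h'$ of $f'$ and $g'$ are the partial degrees of $E'$, so they are
positive and $d'h'=O(L)$. The functions $f'$ and $g'$ are again in factored
form: their constants cost $O(\log(2dh))$ operations, and expanding them costs
$\Ot(d'+h')$. Theorem~\ref{implicit} then gives $E'$ at cost $\Ot(L)$.
\end{proof}

\begin{thebibliography}{NSSV26}

\bibitem[BL12]{BL12}
J. Berthomieu, G. Lecerf,
{\it Reduction of bivariate polynomials from convex-dense to dense, with
application to factorizations.}
Math. Comp. {\bf 81} (2012) 1799--1821.

\bibitem[BM21]{BM21}
A. Bostan, R. Mori,
{\it A simple and fast algorithm for computing the $N$-th term of a linearly
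recurrent sequence.}
Symposium on Simplicity in Algorithms, SIAM, 2021, 118--132.

\bibitem[BK78]{BK78}
R.P. Brent, H.T. Kung,
{\it Fast algorithms for manipulating formal power series.}
J. ACM {\bf 25} (1978) 581--595.

\bibitem[CRV16]{CRV16}
X. Caruso, D. Roe, T. Vaccon,
{\it Division and slope factorization of $p$-adic polynomials.}
Proc. ISSAC 2016, 159--166.

\bibitem[DS10]{DS10}
C. D'Andrea, M. Sombra,
{\it The Newton polygon of a rational plane curve.}
Math. Comput. Sci. {\bf 4} (2010) 3--24.

\bibitem[DFS07]{DFS07}
A. Dickenstein, E.-M. Feichtner, B. Sturmfels,
{\it Tropical discriminants.}
J. Amer. Math. Soc. {\bf 20} (2007) 1111--1133.

\bibitem[Duv89]{Duv89}
D. Duval,
{\it Rational Puiseux expansions.}
Compositio Math. {\bf 70} (1989) 119--154.

\bibitem[EK05]{EK05}
I. Emiris, I. Kotsireas,
{\it Implicitization exploiting sparseness.}
DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 67} (2005) 281--298.

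\bibitem[GG13]{GG13}
J. von zur Gathen, J. Gerhard,
{\sl Modern computer algebra. Third edition.}
Cambridge Univ. Press, 2013.

\bibitem[HL25]{HL25}
J. van der Hoeven, G. Lecerf,
{\it Plane curve germs and contact factorization.}
Appl. Algebra Engrg. Comm. Comput. {\bf 36} (2025) 5--106.

\bibitem[KU11]{KU11}
K.S. Kedlaya, C. Umans,
{\it Fast polynomial factorization and modular composition.}
SIAM J. Comput. {\bf 40} (2011) 1767--1802.

\bibitem[KL24]{KL24}
Y. Kinoshita, B. Li,
{\it Power series composition in near-linear time.}
Proc. FOCS 2024. E-print {\tt arXiv:2404.05177}.

\bibitem[KT78]{KT78}
H.T. Kung, J.F. Traub,
{\it All algebraic functions can be computed fast.}
J. ACM {\bf 25} (1978) 245--260.

\bibitem[NSSV24]{NSSV24}
V. Neiger, B. Salvy, \'E. Schost, G. Villard,
{\it Faster modular composition.}
J. ACM {\bf 71} (2024).

\bibitem[NSSV26]{NSSV26}
V. Neiger, B. Salvy, \'E. Schost, G. Villard,
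{\it Faster modular composition using two relation matrices.}
E-print {\tt arXiv:2601.17422}.

\bibitem[PR15]{PR15}
A. Poteaux, M. Rybowicz,
{\it Improving complexity bounds for the computation of Puiseux series over
finite fields.}
Proc. ISSAC 2015, 299--306.

\bibitem[PW21]{PW21}
A. Poteaux, M. Weimann,
{\it Computing Puiseux series: a fast divide and conquer algorithm.}
Ann. H. Lebesgue {\bf 4} (2021) 1061--1102.

\bibitem[PW22]{PW22}
A. Poteaux, M. Weimann,
{\it A quasi-linear irreducibility test in $\K[[x]][y]$.}
Comput. Complexity {\bf 31} (2022). Numbering as in {\tt arXiv:1911.03551}.

\bibitem[ST08]{ST08}
B. Sturmfels, J. Tevelev,
{\it Elimination theory for tropical varieties.}
Math. Res. Lett. {\bf 15} (2008) 543--562.

\end{thebibliography}

\end{document}
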